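\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DontPrintSemicolon
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Peel}{\mathsf{Peel}}
\newcommand{\Learn}{\mathsf{Learn}}
\newcommand{\Sweep}{\mathsf{Sweep}}

\title{Approximately Optimal Hub Labeling in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hub labeling, or 2-hop cover, stores a set of hubs at every vertex so that each distance or reachability query is answered by a common hub. The smallest labeling can be approximated within $O(\log n)$, and this order is best possible, but the fastest known algorithm takes $O(n^3\log n)$ time even on sparse graphs. We obtain the same ratio in $\tO(\min\{m^{2/3}n^{5/3},\,mn+n^{5/2}\})$ time. When shortest paths are unique, we obtain ratio $O(\log D)$, where $D$ bounds the number of vertices on a shortest path, with one all-pairs shortest-path computation and $\tO(n^2)$ further work. On sparse graphs the latter time is optimal up to a factor $n^{o(1)}$. The $O(\log n)$ guarantee extends to all $\ell_p$ norms of the label sizes, and reachability labelings take $O(n^{2.62})$ time at every density.

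We spend part of the label budget on cost-weighted random hubs, following the reserved-seed method of Zhang for influence maximization. The number of vertex pairs we must sample grows with the average label size, while the cost of examining a pair falls in the same proportion. A second random reserve, weighted by the labeling under construction, limits the work of finding the pairs that are still uncovered.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Hub labeling answers a shortest-path query by reading two lists and no other part of the network. Each vertex stores its distances to a few hubs, and any two vertices must share a hub on a shortest path between them \citep{CHKZ03}. The method underlies distance indexes for road networks \citep{ADGW11} and social networks \citep{AIY13}, as well as reachability indexes in databases \citep{STW04}. Memory use and query time both depend on the lengths of the lists, so one wants the smallest labeling of the graph at hand.

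Formally, we are given a directed graph with $n$ vertices, $m\ge n$ edges, and nonnegative edge lengths. We choose an out-label and an in-label for each vertex. Whenever $u$ can reach $v$, some vertex on a shortest $u$--$v$ path must belong to both the out-label of $u$ and the in-label of $v$. Let $\OPT$ be the minimum total size of the labels. Reachability labeling is the case in which all lengths are zero. \citet{CHKZ03} gave an $O(\log n)$ approximation, and \citet{AMO17} proved that a ratio of $c\log n$ is NP-hard for some constant $c>0$.

What remains is the running time. The original algorithm takes $O(n^5)$ time, and the best bound we know of, due to \citet{DGSW14}, is
\begin{equation}
 O(n^3\log n). \label{eq:old}
\end{equation}
Both algorithms work with a covering instance that records, for each pair of vertices, every hub able to serve that pair. This instance has $\Theta(n^3)$ incidences already when the graph is a path. Thus \eqref{eq:old} does not improve on sparse graphs, although all distances in such graphs can be found in $\tO(n^2)$ time. (The notation $\tO$ hides factors polylogarithmic in $n$.)

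We avoid building the covering instance. Suppose that the optimal labels have average size about $h$. We can then afford to put $h$ random vertices into every label. If these are drawn in proportion to their search costs, the possible hubs of any pair they fail to cover can be listed in $\tO(m/h)$ time. On the other hand, $\tO(nh)$ sampled pairs suffice to learn a labeling that covers a constant fraction of the remaining pairs. The parameter $h$ cancels in the product. Together with a procedure for finding the pairs that remain uncovered, this gives our first result.

\begin{theorem}[Hub labeling in subcubic time]
\label{thm:general}
There is a randomized algorithm that always returns a hub labeling and runs in time
\begin{equation}
 \tO\bigl(mn+\min\{m^{2/3}n^{5/3},\;n^{5/2}\}\bigr). \label{eq:main}
\end{equation}
With probability at least $1-1/n$, the labeling has size $O(\log n)\cdot\OPT$ and the running time is also $\tO(mn+n\sqrt{m\cdot\OPT})$.
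\end{theorem}

The bound \eqref{eq:main} is $\tO(n^{7/3})$ on sparse graphs and $\tO(mn)$ for $m\ge n^{3/2}$. It improves \eqref{eq:old} by a polynomial factor whenever $m\le n^{2-\Omega(1)}$. With unique shortest paths, the usual assumption in work on road networks, we reach $\tO(mn)$ at every density.

\begin{theorem}[Unique shortest paths]
\label{thm:unique}
Suppose that lengths are positive, shortest paths are unique, and the longest of them has $D$ vertices. Given all distances and shortest-path trees, a randomized algorithm returns a hub labeling in $O(n^2\log^4n)$ time. With probability at least $1-1/n$, its size is $O(1+\log D)\cdot\OPT$. The total time, including Dijkstra's algorithm from every vertex, is $O(mn+n^2\log^4n)$.
\end{theorem}

This matches the ratio that \citet{AMO17} obtain by solving a linear program. It also determines the exponent of the running time on sparse graphs. Indeed, \citet{KUZ19} construct graphs of maximum degree three whose hub labelings all have size at least $n^2/2^{O(\sqrt{\log n})}$. A small perturbation of the lengths makes shortest paths unique and cannot decrease the optimum, so merely writing the output may take $n^{2-o(1)}$ time. When ties are allowed, we do not close the gap between $n^{2-o(1)}$ and $\tO(n^{7/3})$.

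Both theorems hold for undirected graphs. Section~\ref{sec:extensions} extends Theorem~\ref{thm:general} to $\ell_p$ objectives, including the maximum label size. It also gives $O(n^{2.62})$ time for reachability labeling at every density.

\paragraph{Source of the method.}
The central idea is taken from \citet{Zhang26}, who removes the seed budget from the running time of influence maximization. That algorithm commits part of its budget to vertices drawn in proportion to their search costs. The resulting saving per sample cancels the growth of the sample count with the budget. \citet{Seddighin26} independently obtained nearly linear time for the same problem by a different algorithm. Neither work concerns hub labeling.

\subsection{Related Work}
\paragraph{Origins and approximation guarantees.}
\citet{CHKZ03} introduced 2-hop covers and reduced their optimization to greedy set cover with a densest-subgraph subroutine. \citet{DGSW14} accelerated this algorithm to \eqref{eq:old}. \citet{BGGN13} gave a polynomial-time $O(\log n)$ approximation for every $\ell_p$ norm of the label sizes. \citet{AMO17} proved logarithmic hardness and gave the $O(\log D)$ approximation for unique shortest paths.

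\paragraph{Heuristics and structural bounds.}
Large instances are handled by heuristics such as pruned landmark labeling \citep{AIY13} and vertex orders computed from sampled shortest-path trees \citep{DGPW14}. These produce hierarchical labelings, which can be polynomially larger than optimal ones \citep{BGKSW15}. Other constructions bound the label size by the highway dimension \citep{ADFGW16} or the skeleton dimension \citep{KV17}, rather than by the optimum of the instance.

\paragraph{Sampling for implicit covering problems.}
Hitting long paths with random vertices is a classical device \citep{UY91}, and random hubs have been used to prove absolute bounds on label size \citep{GKU16}. Streaming and sublinear set-cover algorithms combine random sets, which cover frequent elements, with random samples of the elements \citep{DIMV14,IMRVY18}. Random initial choices also speed up the construction of sparse navigable graphs \citep{Conway25}. Our use of a sample is an instance of Occam's razor \citep{BEHW87}, and our reweighting of pairs follows \citet{Clarkson95} and \citet{FS97}.

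\paragraph{Comparison with previous approaches.}
The earlier hub-labeling approximations work with all pairs. We optimize only over a sample, using one pass of the degree-peeling method familiar from dense subgraphs \citep{KP94}. The reserve plays the same role as in \citet{Zhang26}, with two differences. Our sampling distribution depends on the reserved vertices, so we need a cost bound for all pairs at once instead of a bound in expectation. More importantly, a hub labeling must cover \emph{every} pair. Finding the few pairs missed by a learned labeling has no counterpart in influence maximization, and Sections~\ref{sec:sweep} and~\ref{sec:unique} are devoted to it. The second of these uses the pre-hubs of \citet{AMO17} and their two rounding steps, but replaces their linear program.

\subsection{Technique Overview}
We first describe how a labeling is learned, and then how it is checked.

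\paragraph{Why the label size cancels.}
A labeling with $O(nh)$ entries has a description of $\tO(nh)$ bits. If it covers half of a random sample of comparable size, it also covers a constant fraction of the distribution. To find such a labeling we need the \emph{interval} of each sampled pair, namely the set of vertices on its shortest paths. A reverse search lists an interval at a cost equal to its total indegree. After $h$ cost-weighted hubs have been added to all labels, every expensive interval is already covered. Listing the sampled intervals therefore takes $\tO(nh\cdot m/h)=\tO(mn)$ time.

\paragraph{Finding the pairs that remain.}
Intersecting the labels of all pairs could take $n^2h$ time. Instead, we treat each hub according to the number of labels containing it. For a rare hub, we enumerate all pairs that store it. For frequent hubs, we reserve another $h$ vertices, this time drawn in proportion to frequency. Each surviving interval then contains few frequent hubs, and forward searches from these hubs overlap little.

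\paragraph{Replacing intersection by a comparison.}
On a unique shortest path, it is enough to compare the last hub of the source with the first hub of the target. This weaker test takes constant time per pair. We learn $O(\log n)$ labelings so that each pair passes the test in a constant fraction of them. A median argument merges them into one labeling of size $O(\OPT)$ for which every pair passes. Random ranks then turn it into a hub labeling.

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation and records basic facts. Section~\ref{sec:learn} shows how to learn a labeling from sampled pairs. Section~\ref{sec:sweep} finds the uncovered pairs and proves Theorem~\ref{thm:general}. Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}. Section~\ref{sec:extensions} treats other norms and dense graphs, and Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}
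\label{sec:prelim}
The input $G=(V,E)$ is a simple directed graph with lengths $\ell\ge0$, stored in adjacency lists. We assume $n\ge6$ and write $m=\max\{|E|,n\}$. Arithmetic operations, comparisons, and random draws have unit cost. Except in Section~\ref{sec:dense}, we begin by computing all distances $d(u,v)$ in $O(mn+n^2\log n)$ time.

\subsection{Intervals and labelings}
Let $P=\{(u,v):d(u,v)<\infty\}$, which includes the pairs with $u=v$. The interval of $(u,v)\in P$ is
\[
 I(u,v)=\{w\in V:d(u,w)+d(w,v)=d(u,v)\}.
\]
Let $V^\pm$ contain two copies $v^+$ and $v^-$ of each vertex. A \emph{labeling} $L$ assigns a set $L(x)\subseteq V$ to each $x\in V^\pm$. Its \emph{entries} are the pairs $(x,w)$ with $w\in L(x)$, and $|L|$ is their number. It \emph{covers} $(u,v)\in P$ if
\[
 L(u^+)\cap L(v^-)\cap I(u,v)\ne\varnothing,
\]
and it is a \emph{hub labeling} if it covers all of $P$. Every label of a hub labeling is nonempty, so $2n\le\OPT\le2n^2$.

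In the undirected problem each vertex has one label. We replace each edge by two arcs and return the labels $L(v^+)\cup L(v^-)$. An undirected solution yields a directed one by duplication, so this loses at most a factor of two.

Let $G_u$ be the graph on the vertices reachable from $u$ whose edges are those $(x,y)\in E$ with $d(u,x)+\ell(x,y)=d(u,y)$.

\begin{lemma}[Intervals as reachability sets]
\label{lem:interval}
For $(u,v)\in P$, the set $I(u,v)$ consists of the vertices that can reach $v$ in $G_u$. In particular, $I(u,w)\subseteq I(u,v)$ for all $w\in I(u,v)$.
\end{lemma}
\begin{proof}
A path from $w$ to $v$ in $G_u$ has length $d(u,v)-d(u,w)$. This is at least $d(w,v)$, and the triangle inequality gives the reverse bound, so $w\in I(u,v)$. Conversely, let $w\in I(u,v)$. A shortest $u$--$w$ path followed by a shortest $w$--$v$ path is a shortest walk from $u$, so all its edges lie in $G_u$.
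\end{proof}

\subsection{Guessing the optimum}
Throughout, $h<n$ is a power of two that guesses the average label size, and
\begin{equation}
 K=2nh,\qquad s=\frac{6n\ln n}{h}. \label{eq:Ks}
\end{equation}

\begin{definition}[Attempts]
A \emph{$\rho$-attempt}, for $\rho\ge1$, takes $h$ and either gives up or returns a hub labeling of size at most $\rho K$. If $K\ge\OPT$, it must return a labeling with probability at least $1-1/n$.
\end{definition}

\begin{lemma}[Doubling]
\label{lem:double}
Run a $\rho$-attempt for $h=1,2,4,\ldots$ and return the first labeling obtained. If $h$ reaches $n$ or more, return the labeling with all $2n^2$ entries. With probability at least $1-1/n$, the output has size at most $2\rho\OPT$ and only values $h\le\OPT/n$ are tried.
\end{lemma}
\begin{proof}
Let $h^*$ be the least power of two with $2nh^*\ge\OPT$. Then $nh^*\le\OPT$. If $h^*<n$, the process stops no later than $h^*$ with the stated probability. Otherwise the full labeling has size $2n^2\le2nh^*\le2\OPT$. An output for any $h\le h^*$ has size at most $2\rho nh^*$.
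\end{proof}

Our attempts will satisfy their time bounds on events of high probability. An attempt that exceeds its bound gives up, so the bounds hold in the worst case.

\subsection{Elementary inequalities}
\begin{lemma}[\citealp{Hoeffding63}]
\label{lem:hoeffding}
The average of $M$ independent variables in $[0,1]$ exceeds its expectation by $t\ge0$ or more with probability at most $e^{-2Mt^2}$.
\end{lemma}

\begin{lemma}[Weighted hitting]
\label{lem:hit}
Let $c:V\to\mathbb R_{\ge0}$ have total $C>0$, and draw $h$ vertices independently with probabilities $c(w)/C$. With probability at least $1-n^{-4}$, every interval $I$ that contains no drawn vertex satisfies
\[
 \sum_{w\in I}c(w)\le\frac{6C\ln n}{h}.
\]
\end{lemma}
\begin{proof}
An interval of weight $x>6C\ln n/h$ is missed with probability $(1-x/C)^h\le e^{-hx/C}<n^{-6}$. There are at most $n^2$ intervals.
\end{proof}

\section{Learning a Labeling with Reserved Hubs}
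\label{sec:learn}
This section constructs a labeling of size $O(K)$ that covers a constant fraction of a given distribution on pairs. We first make intervals cheap to list, then solve the sampled instance, and finally transfer the guarantee from the sample to the distribution.

\subsection{Reserving hubs}
\begin{definition}[Reserved hubs and open pairs]
To \emph{reserve by $c$} is to draw $h$ vertices as in Lemma~\ref{lem:hit} and add them to all $2n$ labels of the output. Let $B$ be the set of all vertices reserved so far in the attempt. A pair $(u,v)\in P$ is \emph{open} if $I(u,v)\cap B=\varnothing$.
\end{definition}

One reserve adds at most $K$ entries, and the reserved hubs cover every pair that is not open. We begin by reserving twice, once by $c(w)=1$ and once by $c(w)=1+\deg^-(w)$. By Lemma~\ref{lem:hit}, with probability at least $1-2n^{-4}$ every open pair satisfies
\begin{equation}
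 |I(u,v)|\le s,\qquad
 \sum_{w\in I(u,v)}\bigl(1+\deg^-(w)\bigr)\le\frac{12m\ln n}{h}.
 \label{eq:small}
\end{equation}
Further reserves only shrink the set of open pairs, so \eqref{eq:small} remains true.

Write $V_u=\{v:(u,v)\text{ is open}\}$. By Lemma~\ref{lem:interval}, $V_u$ consists of the vertices of $G_u$ that cannot be reached from $B$ in $G_u$. One search per source therefore finds all open pairs in $O(mn)$ time. The same lemma shows that
\begin{equation}
 I(u,v)\subseteq V_u\qquad\text{for every }v\in V_u. \label{eq:closed}
\end{equation}

\subsection{Covering half of a sample in one pass}
Suppose that we have $M$ sampled pairs, possibly with repetitions, and explicit lists of their intervals. Algorithm~\ref{alg:peel} considers each hub once and uses a single degree threshold.

\begin{algorithm}[H]
\caption{$\Peel(Q)$: cover half of an explicit sample}
\label{alg:peel}
\KwIn{A multiset $Q$ of $M$ pairs with their intervals}
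$\theta\gets M/(2K)$; $L\gets$ the empty labeling; all samples are unmarked\;
\ForEach{$w\in V$}{
 Form a multigraph $\Gamma_w$ with one edge $u^+v^-$ for each unmarked sample $(u,v)$ with $w\in I(u,v)$\;
 \While{$\Gamma_w$ has a vertex $x$ of degree less than $\theta$}{
  Delete $x$ and its incident edges from $\Gamma_w$\;}
 Add $w$ to $L(x)$ for each remaining vertex $x$\;
 Mark the samples of all remaining edges\;
}
\KwRet{$L$}\;
\end{algorithm}

\begin{lemma}[One-pass peeling]
\label{lem:peel}
Algorithm~\ref{alg:peel} returns at most $4K$ entries. If $K\ge\OPT$, they cover at least $M/2$ samples. The running time is $O(n+J)$, where $J$ is the total size of the sampled intervals.
\end{lemma}
\begin{proof}
Every vertex remaining in $\Gamma_w$ has degree at least $\theta$. Hence the number of entries added for $w$ is at most $2/\theta$ times the number of samples marked for $w$. A sample is marked at most once, so $|L|\le2M/\theta=4K$. Every marked sample is covered by $L$.

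When $x$ is deleted from $\Gamma_w$, charge the edges deleted with it to the entry $(x,w)$. Each entry receives fewer than $\theta$ charges. Now take a sample $(u,v)$ that is never marked, and let $w$ be a hub covering it in an optimal labeling $L^*$. The sample appeared in $\Gamma_w$ and was deleted, so it was charged to $(u^+,w)$ or to $(v^-,w)$. Both entries belong to $L^*$. Thus at most $\theta\OPT\le M/2$ samples remain unmarked.

The multigraphs have at most $J$ edges in total and are built from inverted lists, without isolated vertices. A queue of vertices with degree below $\theta$ performs all deletions in linear time.
\end{proof}

\subsection{A sufficient sample count}
For a distribution $\mu$ on open pairs, the procedure $\Learn(\mu)$ draws
\begin{equation}
 M=\lceil128K\ln n\rceil \label{eq:M}
\end{equation}
independent pairs, lists their intervals, and returns the output of $\Peel$.

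\begin{theorem}[Learning from sampled pairs]
\label{thm:learn}
$\Learn(\mu)$ returns at most $4K$ entries. If $K\ge\OPT$, then with probability at least $1-n^{-4}$ they cover a set of pairs of $\mu$-measure at least $1/4$. If \eqref{eq:small} holds, the time, apart from drawing the pairs, is $O(mn\log^2n)$.
\end{theorem}
\begin{proof}
There are $2n^2$ possible entries, so at most $(2n^2+1)^{4K}\le n^{12K}$ labelings have size at most $4K$. Fix one that covers measure less than $1/4$. By Lemma~\ref{lem:hoeffding}, it covers half of the samples or more with probability at most $e^{-M/8}\le n^{-16K}$. Except with probability $n^{-4K}\le n^{-4}$, no such labeling does so. Lemma~\ref{lem:peel} now gives the coverage claim.

To list $I(u,v)$, search backward from $v$ and use the distance matrix to test whether each incoming edge belongs to $G_u$. By Lemma~\ref{lem:interval} and \eqref{eq:small}, this takes $O(m\log n/h)$ time. The total for all samples is
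\[
 O(nh\log n)\cdot O\!\left(\frac{m\log n}{h}\right)=O(mn\log^2n),
\]
which also bounds the time of $\Peel$.
\end{proof}

Repeating $\Learn$ on the uniform distribution over uncovered pairs will finish in $O(\log n)$ rounds. It remains to maintain that set of pairs.

\section{Finding the Uncovered Pairs in Subcubic Time}
\label{sec:sweep}
We store the set $U$ of uncovered pairs, and the current labeling, as bit matrices. A test of the form $w\in I(u,v)$ or $w\in L(x)$ then takes constant time.

\subsection{A reserve matched to the labeling}
Let $L$ be an output of $\Learn$, and define the \emph{frequency} of a hub by
\[
 f(w)=|\{x\in V^\pm:w\in L(x)\}|,\qquad\text{so that}\quad\sum_wf(w)\le4K.
\]
For a threshold $a\ge0$, call $w$ \emph{rare} if $f(w)\le a$ and \emph{frequent} otherwise. Algorithm~\ref{alg:sweep} handles the two kinds separately, in the manner of degree splitting for triangle detection \citep{AYZ97}. Its first line is what makes the frequent hubs inexpensive.

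\begin{algorithm}[H]
\caption{$\Sweep(L,a)$: delete the newly covered pairs from $U$}
\label{alg:sweep}
If $L$ has an entry, reserve by $f$\;
\ForEach{rare hub $w$, and all $u,v$ with $w\in L(u^+)\cap L(v^-)$}{
 If $(u,v)\in U$ and $w\in I(u,v)$, delete $(u,v)$ from $U$\;}
\ForEach{$u\in V$}{
 Compute $V_u$ and the induced graph $G_u[V_u]$\;
 Delete from $U$ all pairs $(u,v)$ with $v\notin V_u$\;
 \ForEach{frequent hub $w\in L(u^+)\cap V_u$}{
  Search forward from $w$ in $G_u[V_u]$\;
  For each visited $v$ with $w\in L(v^-)$, delete $(u,v)$ from $U$\;}
}
\end{algorithm}

\begin{lemma}[Exactness and work of a sweep]
\label{lem:sweep}
Algorithm~\ref{alg:sweep} deletes from $U$ exactly the pairs covered by $L$ or by the reserved hubs. Suppose that \eqref{eq:small} holds, and put $m'=\min\{m,ns\}$. With probability at least $1-n^{-4}$, the running time is
\begin{equation}
 O\!\left(mn+Ka+nm'\min\left\{s,\frac{n\ln n}{a}\right\}\right), \label{eq:sweep}
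\end{equation}
where the minimum is $s$ when $a=0$.
\end{lemma}
\begin{proof}
Pairs that are not open, and pairs covered by a rare hub, are deleted directly. Consider an open pair $(u,v)$ and a frequent hub $w\in L(u^+)$. If $w\in I(u,v)$, then $G_u$ has a path from $w$ to $v$. This path lies in $I(u,v)$, and hence in $V_u$ by \eqref{eq:closed}, so the search from $w$ visits $v$. Conversely, every visited $v$ has $w\in I(u,v)$ by Lemma~\ref{lem:interval}. This proves exactness.

Enumerating the pairs that store rare hubs costs $O(\sum_{w\text{ rare}}f(w)^2)=O(Ka)$. Building the graphs $G_u[V_u]$ costs $O(mn)$. In such a graph, all in-neighbors of $v$ belong to $I(u,v)$, so each indegree is at most $s$. The graph therefore has at most $m'$ edges.

By Lemma~\ref{lem:hit}, with probability at least $1-n^{-4}$ every pair that is open after the first line satisfies
\[
 \sum_{w\in I(u,v)}f(w)\le\frac{6\cdot4K\ln n}{h}=48n\ln n.
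\]
Its interval then contains at most $\min\{s,48n\ln n/a\}$ frequent hubs. The search from $w$ scans an edge $(x,y)$ of $G_u[V_u]$ only if $w\in I(u,x)$, and the pair $(u,x)$ is open. So the same quantity bounds the number of scans of each edge for each source. Finally, starting the searches and resetting their marks costs $O(K)=O(mn)$ beyond the scans.
\end{proof}

\begin{lemma}[Choice of threshold]
\label{lem:threshold}
For one of the two choices $a=\sqrt{nm'/h}$ and $a=0$, the bound \eqref{eq:sweep} is
\begin{equation}
 \tO\bigl(mn+\min\{n^{3/2}\sqrt{mh},\;m^{2/3}n^{5/3},\;n^{5/2}\}\bigr). \label{eq:round}
\end{equation}
\end{lemma}
\begin{proof}
For the first choice, the last two terms of \eqref{eq:sweep} are $\tO(n^{3/2}\sqrt{m'h})$. Since $m'h\le\min\{mh,6n^2\ln n\}$, this gives the first and third expressions in the minimum. For the second choice, they are $O(nms)=\tO(n^2m/h)$. The smaller of the two bounds is at most any weighted geometric mean of them, and
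\[
 \bigl(n^{3/2}\sqrt{mh}\bigr)^{2/3}\bigl(n^2m/h\bigr)^{1/3}=m^{2/3}n^{5/3}.\qedhere
\]
\end{proof}

\subsection{The complete algorithm: correctness and running time}
Algorithm~\ref{alg:attempt} alternates learning and sweeping. Every call uses fresh randomness.

\begin{algorithm}[H]
\caption{One attempt for a general graph}
\label{alg:attempt}
Reserve by $c(w)=1$ and by $c(w)=1+\deg^-(w)$; let $U$ be the set of open pairs\;
Let $a$ be the better threshold of Lemma~\ref{lem:threshold}; $T\gets\lceil8\ln n\rceil$\;
\For{$i=1,\ldots,T$, as long as $U\ne\varnothing$}{
 $L_i\gets\Learn(\text{uniform distribution on }U)$\;
 $\Sweep(L_i,a)$\;}
If $U\ne\varnothing$, give up\;
\KwRet{the union of the labelings $L_i$ and the reserved entries}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:sweep}, $U$ is the set of uncovered pairs at the start and end of every round. In particular, it contains only open pairs, and any output is a hub labeling. There are at most $T+2$ reserves and $T$ learned labelings, so the output has at most $(5T+2)K$ entries.

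Suppose that $K\ge\OPT$. Apply Theorem~\ref{thm:learn} and Lemma~\ref{lem:sweep} to each round, conditionally on the past. Together with \eqref{eq:small}, all their conclusions hold except with probability $(2T+2)n^{-4}\le1/n$. In that case every round deletes at least a quarter of $U$, and $n^2(3/4)^T<1$. Thus Algorithm~\ref{alg:attempt} is an $O(\log n)$-attempt.

In each round, we list $U$ in $O(n^2)$ time and then draw each sample in constant time. Learning takes $\tO(mn)$ time, and sweeping takes the time \eqref{eq:round}. There are $O(\log n)$ rounds and $O(\log n)$ attempts, which proves \eqref{eq:main}. Lemma~\ref{lem:double} gives the approximation ratio. It also gives $h\le\OPT/n$, and hence $n^{3/2}\sqrt{mh}\le n\sqrt{m\cdot\OPT}$.
\end{proof}

\section{Unique Shortest Paths in Nearly Quadratic Additional Time}
\label{sec:unique}
Now assume that lengths are positive and shortest paths are unique. We regard $I(u,v)$ as a path ordered from $u$ to $v$. Let $\cT(u^+)$ be the tree of shortest paths out of $u$, and let $\cT(v^-)$ be the tree of shortest paths into $v$, rooted at $u$ and $v$ respectively. The in-trees can be obtained from the out-trees in $O(n^2)$ time by recording the second vertex of each path.

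An attempt reserves only once, by $c(w)=1$. With probability at least $1-n^{-4}$, every open path has at most $s$ vertices. Traversing the trees finds the open pairs in $O(n^2)$ time; if there are none, we return the reserved entries. Parent pointers list an open path in $O(s)$ time. Hence $\Learn$ now takes $O(Ms)=O(n^2\log^2n)$ time.

\subsection{A test that uses one hub from each side}
The following relaxation of covering is the pre-hub condition of \citet{AMO17}.

\begin{definition}[Bracketing]
A labeling $L$ \emph{brackets} $(u,v)$ if the path $I(u,v)$ contains vertices $w'\in L(v^-)$ and $w\in L(u^+)$ such that $w'$ equals or precedes $w$.
\end{definition}

\begin{lemma}[Testing all pairs]
\label{lem:bracket}
Every covered pair is bracketed, and all pairs bracketed by $L$ can be found in $O(n^2)$ time.
\end{lemma}
\begin{proof}
For a covered pair, take $w=w'$. A traversal of $\cT(u^+)$ finds, for every $v$, the last vertex of $I(u,v)$ in $L(u^+)$. A traversal of $\cT(v^-)$ finds, for every $u$, the first vertex of $I(u,v)$ in $L(v^-)$. The pair is bracketed exactly when both vertices exist and the latter is no farther from $u$ than the former.
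\end{proof}

\subsection{Bracketing every pair with \texorpdfstring{$O(K)$}{O(K)} entries}
Taking the union of $O(\log n)$ learned labelings would cost a logarithmic factor in size. To avoid it, we arrange for each pair to be bracketed many times. Give every open pair weight one, and perform $T=\lceil32\log_2n\rceil$ rounds. In round $i$, let $\mu_i$ be proportional to the weights and compute $L_i=\Learn(\mu_i)$. Then halve the weight of every pair bracketed by $L_i$.

\begin{lemma}[Repeated bracketing]
\label{lem:boost}
If $K\ge\OPT$, then with probability at least $1-Tn^{-4}$ every open pair is bracketed in at least $T/8$ rounds.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:learn} and Lemma~\ref{lem:bracket}, with the stated probability each round halves at least a quarter of the total weight. The final total is then at most $n^2(7/8)^T$. A pair bracketed $j$ times has final weight $2^{-j}$, so
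\[
 j\ge T\log_2(8/7)-2\log_2n\ge0.19\,T-T/16\ge T/8.\qedhere
\]
\end{proof}

The attempt gives up if the conclusion of this lemma fails. Otherwise it merges the labelings as follows. For $x\in V^\pm$, place $|\{i:w\in L_i(x)\}|$ tokens on each vertex $w$ of $\cT(x)$. Process this tree from the leaves upward. If a vertex holds at least $T/16$ tokens, put it into $S(x)$ and discard its tokens. Otherwise pass its tokens to its parent, if it has one.

\begin{lemma}[Merging]
\label{lem:merge}
The labeling $S$ has at most $64K$ entries. It brackets every pair that is bracketed by at least $T/8$ of the labelings $L_i$.
\end{lemma}
\begin{proof}
There are at most $4KT$ tokens, and each entry of $S$ discards at least $T/16$ of them. This gives the size bound.

Next, a downward path in $\cT(x)$ that initially carries at least $T/16$ tokens must meet $S(x)$. Otherwise all those tokens would arrive at its top vertex, which would then be selected.

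Suppose that $(u,v)$ is bracketed in $j\ge T/8$ rounds, by vertices $w_i'\in L_i(v^-)$ and $w_i\in L_i(u^+)$. Let $z$ be a median of the $j$ vertices $w_i$ along the path. At least $j/2$ of them lie on $I(z,v)$, which is a downward path in $\cT(u^+)$. So $I(z,v)$ meets $S(u^+)$. At least $j/2$ of them lie on $I(u,z)$, and then so do the corresponding vertices $w_i'$. Read backward, $I(u,z)$ is a downward path in $\cT(v^-)$, so it meets $S(v^-)$. These two intersections bracket the pair.
\end{proof}

\subsection{The complete algorithm: correctness and running time}
The last step is the random-rank conversion of \citet{AMO17}; we give its short proof. Rank the vertices by a uniformly random permutation. For each entry $(x,z)$ of $S$, walk from $z$ to the root of $\cT(x)$. Put $w$ into $L(x)$ whenever $w$ has the smallest rank seen so far on this walk.

\begin{lemma}[From brackets to hubs]
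\label{lem:convert}
The labeling $L$ covers every pair bracketed by $S$, and its expected size is at most $(1+\ln D)|S|$.
\end{lemma}
\begin{proof}
Let $z'\in S(v^-)$ and $z\in S(u^+)$ bracket $(u,v)$, and let $w$ have the smallest rank on $I(z',z)$. The walk from $z$ toward $u$ stays in $I(z',z)$ until it reaches $w$, so $w\in L(u^+)$. The same holds for the walk from $z'$ toward $v$, so $w\in L(v^-)$. The $j$th vertex of a walk is added with probability $1/j$, and each walk has at most $D$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Run the conversion with $\lceil\log_2n\rceil+1$ independent permutations. If some result has at most $128(1+\ln D)K$ entries, return it together with the reserved entries. Otherwise give up. By Lemmas~\ref{lem:merge} and~\ref{lem:convert}, any output is a hub labeling. By Markov's inequality, all permutations fail with probability at most $1/(2n)$. For $K\ge\OPT$, the total failure probability is therefore at most $(T+1)n^{-4}+1/(2n)\le1/n$. This is an $O(1+\log D)$-attempt.

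Each of the $T$ rounds takes $O(n^2\log^2n)$ time, including sampling by binary search in the prefix sums of the weights. Merging takes $O(n^2+KT)$ time. Every entry $(x,z)$ of $S$ received a token from an entry $(x,w)$ created by $\Peel$. The tree path from the root to $w$ passes through $z$ and is part of a sampled open path. Each conversion walk thus has at most $s$ vertices, and one conversion takes $O(Ks)=O(n^2\log n)$ time. An attempt takes $O(n^2\log^3n)$ time in all, and Lemma~\ref{lem:double} completes the proof.
\end{proof}

\section{Extension to other norms and to dense graphs}
\label{sec:extensions}
We return to graphs in which shortest paths need not be unique.

\subsection{Norms of the label sizes}
For $p\in[1,\infty]$, let the $p$-cost of $L$ be the $\ell_p$ norm of the vector $(|L(x)|)_{x\in V^\pm}$, and let $\OPT_p$ be its minimum over hub labelings. The case $p=\infty$ governs the worst-case query time. Following \citet{BGGN13}, we make an entry more expensive when its label is already large.

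\begin{theorem}[All $\ell_p$ objectives]
\label{thm:lp}
For every $p\in[1,\infty]$, a hub labeling can be computed in time \eqref{eq:main} that has $p$-cost $O(\log n)\cdot\OPT_p$ with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
On $\mathbb R^{2n}$, all $\ell_p$ norms with $p\ge\log_2(2n)$ agree within a factor of two. We may therefore assume $p\le\log_2(2n)$. Put $\kappa=(2n)^{1/p}h$. One reserve has $p$-cost at most $\kappa$, and $(2n)^{1/p}\le\OPT_p\le(2n)^{1/p}n$. So Lemma~\ref{lem:double} applies with $\kappa$ in place of $K$.

We modify $\Peel$ within Algorithm~\ref{alg:attempt}. Let $g_x$ count the entries added at $x$ by all calls to $\Peel$ so far in the attempt, with repetitions. In round $i$, set
\[
 A_i=32(p+i)\kappa,\qquad\theta_i=\frac{M}{2\kappa A_i^{p-1}},
\]
and delete $x$ from $\Gamma_w$ when its degree is less than $\theta_i(g_x+1)^{p-1}$. The sample count $M$ is specified below.

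Adding an entry at $x$ increases $\|g\|_p^p$ by at most $p(g_x+1)^{p-1}$. This is at most $p/\theta_i$ times the remaining degree of $x$ in $\Gamma_w$. Since each sample is marked at most once, round $i$ increases $\|g\|_p^p$ by at most $2pM/\theta_i=4p\kappa A_i^{p-1}$. Consequently, after round $i$,
\[
 \|g\|_p^p\le\frac{(32\kappa)^p}{8}\sum_{j=1}^ip(p+j)^{p-1}
 \le\frac{\bigl(32\kappa(p+i+1)\bigr)^p}{8}
 \le\bigl(32\kappa(p+i-1)\bigr)^p.
\]
The last step uses $(1+2/p)^p\le e^2<8$. As $\|\mathbf 1\|_p\le\kappa$, we have $\|g+\mathbf 1\|_p\le A_i$ throughout round $i$.

Suppose that a hub labeling $L^*$ has $p$-cost at most $\kappa$. Use the charging argument of Lemma~\ref{lem:peel}, with $g$ taken at the end of the round. By H\"older's inequality, the number of unmarked samples is at most
\[
 \theta_i\sum_x|L^*(x)|(g_x+1)^{p-1}
 \le\theta_i\kappa\|g+\mathbf 1\|_p^{p-1}\le M/2.
\]
Moreover, each learned labeling has at most $\|g\|_1\le(2n)^{1-1/p}A_T=32(p+T)K$ entries. Call this bound $K'$; it is $O(K\log n)$. With $M=\lceil32K'\ln n\rceil$, the proofs of Theorem~\ref{thm:learn} and Lemma~\ref{lem:sweep} apply with $K'$ in place of $4K$. Their time bounds grow by a factor $O(\log n)$. The output has $p$-cost at most $A_T+(T+2)\kappa=O(\kappa\log n)$.
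\end{proof}

\subsection{Dense graphs}
\label{sec:dense}
The \emph{distance product} of two matrices has entries $\min_w(X_{uw}+Y_{wv})$. Any polynomial saving in this operation carries over to hub labeling.

\begin{theorem}[Reduction to distance products]
\label{thm:dense}
Let $0<\delta\le1$. Suppose that the distance product of $N\times N$ matrices, whose entries are $\infty$ or path lengths of the input graph, takes $O(N^{3-\delta})$ time. Then a hub labeling can be computed in $\tO(n^{3-\delta/(1+\delta)})$ time that has size $O(\log n)\cdot\OPT$ with probability at least $1-1/n$. For reachability, the time is $O(n^{2.62})$.
\end{theorem}
\begin{proof}
Repeated squaring gives all distances in $\tO(n^{3-\delta})$ time. We run the rounds of Algorithm~\ref{alg:attempt}, but change how intervals are listed and how $U$ is updated. Put $h_0=n^{1/(1+\delta)}$.

If $h\le h_0$, reserve nothing and start with $U=P$. List each sampled interval by testing all vertices, in total time $O(Mn)$. Update $U$ by treating every hub as rare, in time $O(nK)$. The attempt takes $\tO(n^2h_0)$ time.

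If $h>h_0$, reserve once by $c(w)=1$. Except with probability $n^{-4}$, all open intervals have size at most $s$. For a set $Z$ of at most $h$ vertices, the values $\min_{w\in Z}(d(u,w)+d(w,v))$ can be computed by $O((n/h)^2)$ square products, in $O(n^2h^{1-\delta})$ time. Comparing them with $d(u,v)$ shows which intervals meet $Z$. Taking $Z=B$ identifies the open pairs.

We list all open intervals by random isolation, as in the search for witnesses of matrix products \citep{Seidel95}. In one trial, let $Z$ consist of $t=\lceil n/(2s)\rceil\le h$ independent uniform draws. For each bit position of the vertex names, apply the preceding test to the members of $Z$ having a one in that position. If $Z\cap I(u,v)=\{w\}$, the answers spell the name of $w$. Test each decoded vertex directly, and record it if it belongs to the interval. A given vertex of an open interval is isolated with probability at least
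\[
 \frac tn\left(1-\frac{(t-1)s}{n}\right)\ge\frac{t}{2n}\ge\frac1{4s}.
\]
Hence $\lceil20s\ln n\rceil$ trials list all open intervals, except with probability $n^3\cdot n^{-5}$. They take $\tO(sn^2h^{1-\delta})=\tO(n^3/h^\delta)$ time. With these lists, learning and updating $U$ take $\tO(n^2s)=\tO(n^3/h)$ time per round.

In both cases, a pair leaves $U$ only when it is known to be covered. The size analysis is that of Theorem~\ref{thm:general}, and the failure probability is at most $n^{-2}+(T+1)n^{-4}\le1/n$. The time follows from $n^2h_0=n^3/h_0^\delta=n^{3-\delta/(1+\delta)}$. When all lengths are zero, distance products are Boolean products. These take $O(N^{2.38})$ time \citep{CW90}, so we may use $\delta=0.62$, and $3-0.62/1.62<2.62$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
The logarithmic approximation for hub labeling does not require the cubic covering instance. Reserved random hubs make the cost of a sampled pair inversely proportional to the label size, which offsets the number of samples needed. Learning a labeling therefore takes $\tO(mn)$ time in every graph. For unique shortest paths, checking coverage fits within the same bound, and the resulting exponent is optimal on sparse graphs.

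With ties and $m<n^{3/2}$, the sweep of Section~\ref{sec:sweep} is the only step whose bound exceeds $\tO(mn)$. We do not know whether a labeling of near-optimal size can always be both found and checked in that time. Our algorithms are also randomized, and they use quadratic space even when the optimal labeling is much smaller.

\end{document}
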